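\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of the classification of conformal great circle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris and Paternain proved that conformal great circle flows on open subsets of the 3-sphere correspond to anti-holomorphic distance-decreasing maps between 2-spheres, and hence are in bijection with volume-preserving ones. We give an elementary, self-contained proof. Differentiating one quaternionic identity yields the linearized flow in closed form, and both the conformal and the volume-preserving criteria can be read from it. The same computation supplies the smooth part of the Gluck--Warner correspondence.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a non-empty connected open subset of the round $\mathbb S^3$. A {\it great circle flow} on $W$ is the flow $\varphi_t$ of a smooth unit vector field $X$ whose orbits are entire great circles. Write $j$ for the positive quarter turn in the plane bundle $X^\perp$. The flow is {\it conformal} if $\mathcal L_Xj=0$, that is, if every $(\varphi_t)_*$ commutes with $j$.

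The orbits form a subset $\Sigma$ of the Grassmannian of oriented planes $\mathbb G_2(\mathbb R^4)=\mathbb S^2_-\times\mathbb S^2_+$. As in \cite{HP}, the words holomorphic and anti-holomorphic refer to the complex structure $\mathbf i$ induced on the two factors by the Levi-Civita almost complex structure; it is written out in Section 2. Let $F$ be a smooth map from a non-empty connected open subset $\mathcal U$ of either factor into the other factor. We call $F$ {\it admissible} if it is strictly distance-decreasing and $|F_*|<1$ everywhere. Our starting point is the following description of a great circle flow and its derivative. The first item is due to Gluck and Warner \cite{GW}.

\medskip

\noindent{\bf Proposition A.} {\it
\begin{enumerate}
\item The assignment $X\mapsto\Sigma$ is a bijection from great circle flows to graphs of admissible maps $F$. Moreover, $W=\mathbb S^3$ if and only if $\mathcal U$ is the whole 2-sphere.
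\item Let $p$ lie on the orbit determined by $x\in\mathcal U$. The tangent planes at $x$ and $F(x)$, and the planes $X^\perp$ along this orbit, can be identified isometrically with $\mathbb C$ so that $\mathbf i=i$, $j=\pm i$ with a fixed sign, and the following holds. If $F_*w=\mu w+\nu\bar w$ at $x$, then
\[
(\varphi_t)_*|_{X_p^\perp}=L_tL_0^{-1},\qquad\text{where}\quad L_tw=\mu w+(\nu-e^{2it})\bar w .
\]
\end{enumerate}}

\medskip

A few lines of linear algebra then give the main theorem of Harris and Paternain \cite[Theorem B]{HP}, together with the theorem of Gluck and Gu \cite{GG} on which its last assertion rests.

\medskip

\noindent{\bf Theorem B.} {\it A great circle flow on $\mathbb S^3$, or on a connected open subset of it, is conformal if and only if $\Sigma$ is the graph of an anti-holomorphic admissible map. It is volume-preserving if and only if $\Sigma$ is the graph of a holomorphic admissible map. Consequently, for each orientation reversing isometry $\sigma$ of $\mathbb S^2$, the rule $F\mapsto\sigma\circ F$ defines a bijection from conformal to volume-preserving great circle flows.}

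\medskip

The proof in \cite{HP} takes place in the unit tangent bundle. It expresses the two conditions as the invariance of a plane bundle under two almost complex structures, using a curvature identity for one of them. It then shows that both structures descend to the Grassmannian, compares them by means of Jacobi fields, and quotes \cite{GW} for the existence of $F$. Earlier, Baird and Wood \cite{BW} had described conformal foliations by geodesics of three-dimensional space forms by holomorphic data, in their study of harmonic morphisms. More recently, Fourtzis, Markellos and Savas-Halilaj \cite[Section 3]{FMS} derived $|F_*|<1$ from the Riccati equation for $\nabla X$ and computed the singular values of $F_*$ in terms of $\nabla X$, which offers another route to the two criteria.

The simplification here comes from computing the derivative of the flow, rather than that of $X$. A point of $\mathbb S^3$ acts on $\mathbb S^2$ as a rotation, and $L_t$ is just $F_*$ minus the rotation belonging to $\varphi_t(p)$. We need no curvature, no Jacobi or Riccati equation and no second almost complex structure, and we assume no result from the papers above.

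Several ingredients are borrowed. The quaternionic coordinates on the Grassmannian are classical; Gluck \cite{G} differentiates them at a point to show that $X^\perp$ is a contact structure. The intersection criterion, the connectedness argument and the fixed point equation in the proof of item (1) follow \cite{GW}, as presented in \cite[Section 2]{Y}. Finally, the two terms on the right of our formula \eqref{eq:key} correspond to the two kinds of spiral Jacobi fields used in \cite{GG,HP}.

\section{Great circles as sets of rotations and proof of Proposition A}

Regard $\mathbb S^3$ as the unit quaternions and $\mathbb S^2$ as the imaginary ones among them. The formula $R_px=px\bar p$ defines a homomorphism of $\mathbb S^3$ onto $SO(3)$. For $b\in\mathbb S^2$, it sends $e^{tb}=\cos t+b\sin t$ to the rotation about $b$ through the angle $2t$.

To the oriented great circle through $p$ with unit tangent $v$ we assign the points $a=\bar pv$ and $b=v\bar p$ of $\mathbb S^2$. The circle is $t\mapsto pe^{ta}=e^{tb}p$, so $(a,b)$ does not depend on the choice of $p$ on it. The unit quaternions commuting with $b$ are the $e^{tb}$, so the circle is the set
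\[
C(a,b)=\{q\in\mathbb S^3:\ R_qa=b\},
\]
oriented by the field $qa=bq$. Every pair $(a,b)$ occurs, because $SO(3)$ is transitive on $\mathbb S^2$. Two circles meet exactly when a single rotation takes $a$ to $b$ and $a'$ to $b'$. Thus
\begin{equation}\label{eq:meet}
C(a,b)\cap C(a',b')\neq\emptyset\quad\Longleftrightarrow\quad|a-a'|=|b-b'| .
\end{equation}

Let us match these coordinates with the conventions of \cite{HP}. If $e_1,e_2,e_3$ are the imaginary units in any cyclic order, the linear map $p\wedge v\mapsto(\operatorname{Im}\bar pv,\operatorname{Im}v\bar p)$ sends $1\wedge e_1$ to $(e_1,e_1)$ and $e_2\wedge e_3$ to $(-e_1,e_1)$. Hence $a\in\mathbb S^2_-$ and $b\in\mathbb S^2_+$ are, up to scale, the anti-self-dual and self-dual parts of $p\wedge v$. A tangent vector to the Grassmannian is a variation $(\dot p,\dot v)$ with both entries orthogonal to $p$ and $v$, and by definition $\mathbf i(\dot p,\dot v)=(-\dot v,\dot p)$. From $v=pa=bp$ we get $p\dot a=\dot v-\dot pa$ and $\dot bp=\dot v-b\dot p$, and therefore
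\[
\mathbf i(\dot a,\dot b)=(\dot aa,\,b\dot b)=(-a\times\dot a,\ b\times\dot b).
\]
We use $\mathbf i$ to regard the tangent planes of $\mathbb S^2_\pm$ as complex lines. Since rotations preserve cross products, $R_p:T_a\mathbb S^2_-\to T_b\mathbb S^2_+$ is a {\it conjugate-linear} isometry for every $p\in C(a,b)$.

Now let $X$ generate a great circle flow on $W$. The smooth maps $a(p)=\bar pX(p)$ and $b(p)=X(p)\bar p$ are constant on orbits, and $\Sigma$ is the image of $(a,b)$. Define
\[
\theta_p:X_p^\perp\to T_{b(p)}\mathbb S^2_+,\qquad\theta_p(u)=(u\bar p)\times b(p).
\]
This is a right translation taking $X(p)$ to $b(p)$, followed by a quarter turn. So it is an isometry, and it carries $j$ to $\pm i$, with a sign depending only on the orientation of $\mathbb S^3$.

\begin{lemma}
The flow preserves $X^\perp$, and for every $u\in X_p^\perp$,
\begin{equation}\label{eq:key}
2\,\theta_{\varphi_t(p)}\big((\varphi_t)_*u\big)=b_*u-e^{2it}R_p\,a_*u .
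\end{equation}
\end{lemma}

\begin{proof}
View $X$ as a map into $\mathbb R^4$, so that $(\varphi_t)_*u=u\cos t+dX(u)\sin t$. Differentiating $|X|=1$ and $\langle X,p\rangle=0$ shows that $dX(u)$, like $u$, is orthogonal to the plane of the orbit. This proves the first claim.

Write $u=yp$ with $y$ imaginary. Differentiating $b=pa\bar p$ along $u$ gives
\[
b_*u-R_p\,a_*u=yb-by=2\,y\times b=2\,\theta_p(u).
\]
Apply this to the vector $(\varphi_t)_*u$ at $\varphi_t(p)=e^{tb}p$. The vectors $a_*u$ and $b_*u$ are unchanged, because $a$ and $b$ are invariant under the flow, while $R_p$ is followed by the rotation about $b$ through $2t$.
\end{proof}

\begin{proof}[Proof of Proposition A]
(1) Given a flow, the pairs of points lying on a common orbit are the image of the proper embedding $(p,t)\mapsto(p,\varphi_t(p))$ of $W\times(\mathbb R/2\pi\mathbb Z)$ in $W\times W$. This image has codimension two, so its complement is connected. By \eqref{eq:meet}, the function
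\[
|a(p)-a(q)|-|b(p)-b(q)|
\]
does not vanish on the complement, and so has constant sign there. We may take the sign to be positive. Indeed, the isometry $p\mapsto\bar p$ exchanges the two factors by $(a,b)\mapsto(-b,-a)$, preserves $\mathbf i$, and only changes the sign of $j$.

It follows that $b=F\circ a$ for a strictly distance-decreasing map $F$ on $\mathcal U=a(W)$; it makes no difference whether distances are chordal or spherical. Letting $q$ tend to $p$ gives $|b_*u|\le|a_*u|$. If equality held for some non-zero $u\in X_p^\perp$, the right side of \eqref{eq:key} would vanish for some $t$. This is impossible, since $\varphi_t$ is a diffeomorphism. Hence
\[
|b_*u|<|a_*u|\qquad\text{for all non-zero }u\in X^\perp .
\]
In particular $a$ is a submersion. So $\mathcal U$ is open and connected, $F$ is smooth, and $|F_*|<1$. Clearly $\Sigma$ determines both $X$ and $F$.

Conversely, let $F:\mathcal U\to\mathbb S^2_+$ be admissible. By \eqref{eq:meet}, the circles $C(x,F(x))$ are pairwise disjoint. Their union $W$ is connected, as they vary continuously with $x\in\mathcal U$. A point $p$ lies in $W$ exactly when the equation
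\[
R_p^{-1}F(x)=x
\]
has a solution, and this solution $x=a(p)$ is then unique. The derivative of $R_p^{-1}F$ has norm less than one, so the implicit function theorem shows that $W$ is open and $a$ is smooth. Thus $X(p)=p\,a(p)$ generates a great circle flow whose set of orbits is the graph of $F$. Finally, $W$ is compact if and only if $\mathcal U$ is, and a non-empty compact open subset of either sphere is the whole sphere.

(2) Choose a unitary identification of $T_{F(x)}\mathbb S^2_+$ with $\mathbb C$, and transfer it by $\theta$ to the planes $X^\perp$ along the orbit. Since $R_p$ is a conjugate-linear isometry, there is a unitary identification of $T_x\mathbb S^2_-$ with $\mathbb C$ in which $R_pw=\bar w$. As $b_*=F_*a_*$, formula \eqref{eq:key} now reads
\[
2(\varphi_t)_*u=L_t(a_*u).
\]
Taking $t=0$ shows that $L_0$ is invertible and $a_*u=2L_0^{-1}u$. The claim follows.
\end{proof}

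\section{The linearized flow and proof of Theorem B}

By Proposition A, every great circle flow has a unique admissible map $F$. Fix $p\in W$ and let $\mu$, $\nu$ and $L_t$ be as in item (2). Note that $|\nu|\le|F_*|<1$.

The map $(\varphi_t)_*=L_tL_0^{-1}$ commutes with $j$ if and only if $L_t=c_tL_0$ for some $c_t\in\mathbb C$, that is,
\[
\mu=c_t\mu\qquad\text{and}\qquad\nu-e^{2it}=c_t(\nu-1).
\]
If $\mu=0$, these equations can be solved for every $t$. If $\mu\ne0$, the first forces $c_t=1$, and the second then fails at $t=\pi/2$. So the flow is conformal if and only if $\mu$ vanishes everywhere, which means that $F$ is anti-holomorphic.

Since $\varphi_t$ preserves both $X$ and $X^\perp$, its Jacobian at $p$ is
\[
\frac{\det L_t}{\det L_0}=\frac{|\nu-e^{2it}|^2-|\mu|^2}{|\nu-1|^2-|\mu|^2}.
\]
This equals one for all $t$ if and only if $\nu$ is equidistant from all points of the unit circle, that is, $\nu=0$. So the flow is volume-preserving if and only if $F$ is holomorphic.

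Lastly, $F\mapsto\sigma\circ F$ permutes the admissible maps and exchanges the anti-holomorphic ones with the holomorphic ones. By item (1) of Proposition A, it gives the stated bijection of flows. This proves Theorem B.\qed

\medskip

The two rigidity statements of \cite{HP} follow in the same way as there. The {\it Hopf} fields are $X(p)=bp$ and $X(p)=pa$ with $a,b\in\mathbb S^2$ constant. They are Killing, and they correspond to constant maps $F$.

\begin{corollary}
The conformal great circle flows on the whole of $\mathbb S^3$ are exactly the Hopf flows, and so are the volume-preserving ones.
\end{corollary}

\begin{proof}
A strictly distance-decreasing map cannot take two antipodal values, whereas a non-constant holomorphic or anti-holomorphic map between 2-spheres is onto.
\end{proof}

\begin{corollary}
The generator of a great circle flow on $W$ is Killing exactly when it is the restriction of a Hopf field.
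\end{corollary}

\begin{proof}
A Killing field is both conformal and volume-preserving. Hence $F_*=0$ on the connected set $\mathcal U$, and $F$ is constant.
\end{proof}

\end{document}
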